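\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}

\title{Relatively hyperbolic special groups without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a criterion for the relative hyperbolicity of Haglund and Wise's special groups which depends only on the abstract group. Namely, a virtually cocompact special group $G$ is hyperbolic relative to a finite collection of subgroups $\mathcal{H}$ if and only if (i) the subgroups of $\mathcal{H}$ are undistorted, (ii) $\mathcal{H}$ is almost malnormal, and (iii) every copy of $\Z^2$ in $G$ is conjugate into a subgroup of $\mathcal{H}$. Instead of (i), one may ask for virtual retracts, or for finitely generated intersections with virtual retracts. This removes the convex-cocompactness assumption from a theorem of Genevois. Along the way, we prove that a subgroup of $G$ is Morse if and only if it is undistorted and has finite height, and we obtain a criterion valid for all groups acting geometrically on CAT(0) cube complexes.
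\end{abstract}

\tableofcontents

\section{Introduction}

Relative hyperbolicity is a geometric property, but it leaves visible traces in the subgroups of a group. The peripheral subgroups form an almost malnormal collection, and every subgroup isomorphic to $\Z^2$ is conjugate into one of them. It is natural to ask to what extent such algebraic conditions are sufficient. In this article, we study this problem for the \emph{special groups} of Haglund and Wise \cite{HW}, by which we always mean fundamental groups of \emph{compact} special cube complexes. Right-angled Artin groups are special, and right-angled Coxeter groups and hyperbolic $3$-manifold groups are virtually so.

Genevois proved in \cite[Theorem 1.3]{GenRH} that, for special groups, the two conditions above do imply relative hyperbolicity, provided that the candidate subgroups are \emph{convex-cocompact}, that is, act cocompactly on convex subcomplexes of the universal cover. As he points out, the resulting criterion is not algebraic, since convex-cocompactness depends on the cubulation. It already fails for the diagonal subgroup of $\Z^2$ acting on the standard square tiling.

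Our main result replaces convexity with conditions on the abstract group. Below, \emph{undistorted} means finitely generated and quasi-isometrically embedded, and $H \leq G$ is a \emph{virtual retract} if some finite-index subgroup of $H$ is a retract of a finite-index subgroup of $G$.

\begin{thm}\label{thm:main}
Let $G$ be a virtually special group and $\mathcal{H}$ a finite collection of subgroups. Then $G$ is hyperbolic relative to $\mathcal{H}$ if and only if:
\begin{itemize}
	\item[(i)] every subgroup of $\mathcal{H}$ is undistorted;
	\item[(ii)] $\mathcal{H}$ is almost malnormal;
	\item[(iii)] every subgroup of $G$ isomorphic to $\Z^2$ is conjugate into a subgroup of $\mathcal{H}$.
\end{itemize}
The same holds if (i) is replaced with either of the following conditions:
\begin{itemize}
	\item[(i$'$)] every subgroup of $\mathcal{H}$ is a virtual retract of $G$;
	\item[(i$''$)] $H \cap R$ is finitely generated for every $H \in \mathcal{H}$ and every virtual retract $R$ of $G$.
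\end{itemize}
\end{thm}

Convex-cocompact subgroups are undistorted, so Theorem \ref{thm:main} contains Genevois' criterion. Taken alone, (i) is much weaker than convex-cocompactness: it does not even imply finite presentability. With (i$'$) or (i$''$), the criterion does not mention any metric.

The role of malnormality is explained by our second result, which concerns a single subgroup. Recall that $H \leq G$ is \emph{Morse}, or \emph{strongly quasiconvex}, if quasi-geodesics with endpoints in $H$ stay at a distance from $H$ bounded in terms of their parameters. We say that $H$ \emph{absorbs centralisers} if $H \cap C_G(h)$ has finite index in $C_G(h)$ for every $h \in H$ of infinite order. Almost malnormal subgroups, and more generally subgroups of finite height, have this property.

\begin{thm}\label{thm:morse}
Let $G$ be a virtually special group and $H$ a subgroup. The following are equivalent:
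\begin{itemize}
	\item[(a)] $H$ is Morse;
	\item[(b)] $H$ is undistorted and has finite height;
	\item[(c)] $H$ is undistorted and absorbs centralisers;
	\item[(d)] $H$ is a virtual retract and absorbs centralisers;
	\item[(e)] $H$ intersects every virtual retract of $G$ in a finitely generated subgroup, and absorbs centralisers.
\end{itemize}
\end{thm}

Genevois asked in \cite{GenRH} whether finitely generated malnormal subgroups of special groups are convex-cocompact, and Tran asked in \cite[Question 1.4]{TranRACG} whether finitely generated subgroups of finite height in virtually special groups are Morse. Theorem \ref{thm:morse} and its proof answer both questions for undistorted subgroups. Positive answers were known in one-ended right-angled Artin groups and for malnormal subgroups of one-ended right-angled Coxeter groups \cite{TranRACG}, in $3$-manifold groups \cite{NTY}, and in extended admissible groups \cite{Nguyen}. The last article also studies undistorted subgroups of finite height in groups already known to be relatively hyperbolic. Another closely related family of results states that undistorted purely loxodromic subgroups are stable. This was proved in \cite{KMT} for right-angled Artin groups (where finite generation suffices), in \cite{BBKL} for mapping class groups, and in \cite{CCT} for Coxeter groups. In Theorem \ref{thm:morse}, the subgroup need not be hyperbolic; the stable case is Corollary \ref{cor:stable}.

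Our method also applies to cube complexes which are not special, once subgroups isomorphic to $\Z^2$ are replaced with \emph{flats}, i.e.\ isometric embeddings of the grid $\Z^2$ into the one-skeleton.

\begin{thm}\label{thm:cubulated}
Let $G$ be a group acting geometrically on a CAT(0) cube complex $X$, let $o \in X$ be a vertex, and let $\mathcal{H}$ be a finite collection of subgroups. Then $G$ is hyperbolic relative to $\mathcal{H}$ if and only if the subgroups of $\mathcal{H}$ are undistorted, $\mathcal{H}$ is almost malnormal, and there exists $K \geq 0$ such that every flat lies in the $K$-neighbourhood of $gH \cdot o$ for some $g \in G$ and $H \in \mathcal{H}$.
\end{thm}

The earlier criteria of this kind \cite[Appendix]{HK}, \cite[Theorem 5.2]{GenHyp} start from a family of convex subspaces. Here, convexity is part of the conclusion.

The best statement one could hope for is Theorem \ref{thm:main} with mere finite generation in place of (i). \emph{We neither prove nor disprove it.} For hyperbolic $G$, it is the malnormal case of Swarup's question \cite[Question 1.8]{Bestvina} for virtually special groups, which to our knowledge is open. Some finiteness assumption is necessary, since free groups contain infinitely generated malnormal subgroups \cite{DasMj}. We do obtain the optimal statement under an assumption on hyperplanes, satisfied for instance by all right-angled Artin groups.

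\begin{thm}\label{thm:fg}
Let $G$ be the fundamental group of a compact special cube complex. Suppose that every hyperplane stabiliser is trivial, cyclic, or contained in a direct product of two non-trivial subgroups of $G$. Then every finitely generated subgroup which absorbs centralisers is Morse. Consequently, (i) can be replaced with finite generation in Theorem \ref{thm:main}.
\end{thm}

The common idea behind these results is the following. If a path of length $O(n)$ in an orbit crosses $n$ hyperplanes of a large product, then many of its subpaths of bounded length cross these hyperplanes at a definite speed. However far away the product is, each such subpath has a parallel copy of a piece of the product right next to it. So the orbit comes boundedly close to a product many times, and the algebraic assumptions can be applied. Playing undistortion against large projections is also the strategy of \cite{BBKL}.

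The article is organised as follows. Section \ref{section:prel} contains preliminaries. In Section \ref{section:criterion}, we prove a geometric criterion for a subgraph to be close to its convex hull. It is applied to Morse subgroups in Section \ref{section:morse} and to relative hyperbolicity in Section \ref{section:RH}.

\section{Cube complexes and their boxes}\label{section:prel}

\paragraph{Medians and projections.} Let $X$ be a CAT(0) cube complex. We only consider its vertices, with the metric $d$ of the one-skeleton, and we write $A^{+r}$ for the closed $r$-neighbourhood of $A \subset X$. Let $\W(A \mid B)$ denote the set of hyperplanes separating $A$ from $B$, so that $d(x,y) = \# \W(x \mid y)$. The \emph{interval} $I(x,y)$ is the union of the geodesics from $x$ to $y$. It is convex, and the hyperplanes crossing it are those of $\W(x \mid y)$. The \emph{median} $m(x,y,z)$ is the unique vertex of $I(x,y) \cap I(y,z) \cap I(x,z)$; it lies in every halfspace containing two of $x,y,z$.

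If $F$ is a convex subcomplex, every vertex $x$ has a unique nearest vertex $\bar{x} \in F$, its \emph{projection}. One has $\bar{x} \in I(x,f)$ for every $f \in F$, and $\W(x \mid \bar{x}) = \W(x \mid F)$. Moreover, $\W(\bar{x} \mid \bar{y})$ consists of the hyperplanes of $\W(x \mid y)$ which cross $F$. We say that $F$ is \emph{contracting} if the balls disjoint from $F$ have uniformly bounded projections. Contracting subspaces are Morse \cite[Theorem 1.4]{ACGH}. Finally, when $X$ is finite-dimensional, every bounded neighbourhood of $F$ is contained in a convex subcomplex at finite Hausdorff distance from $F$, which can be chosen invariant under the stabiliser of $F$ \cite[Corollary 3.5]{packing}.

\paragraph{Boxes.} Let $z,p,q$ be vertices such that every hyperplane of $\W(z \mid p)$ is transverse to every hyperplane of $\W(z \mid q)$. By \cite[Lemma 2.5]{CS}, the convex hull of $\{z,p,q\}$ is a product $I(z,p) \times I(z,q)$. We call it a \emph{box} with \emph{corner} $z$ and \emph{sides} $I(z,p)$ and $I(z,q)$. It is \emph{$L$-thick} if the lengths $d(z,p)$ and $d(z,q)$ of its sides are both at least $L$. Boxes will appear in two ways.

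\begin{lemma}\label{lem:triangle}
Let $a,b,c$ be vertices and $z \in I(a,b)$. Then $I(z,m(z,a,c))$ and $I(z,m(z,b,c))$ are the sides of a box. The hyperplanes crossing them are respectively those of $\W(z \mid a,c)$ and $\W(z \mid b,c)$, and all of them separate $a$ from $b$.
\end{lemma}

\begin{proof}
The description of the hyperplanes crossing the two intervals follows from the majority rule for medians. No hyperplane separates $z$ from both $a$ and $b$. So $J \in \W(z \mid a,c)$ separates $\{z,b\}$ from $\{a,c\}$, and $J' \in \W(z \mid b,c)$ separates $\{z,a\}$ from $\{b,c\}$. Hence $J$ and $J'$ are transverse.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $F$ be a convex subcomplex and $a,b$ two vertices, with projections $\bar{a},\bar{b} \in F$. Set $w=m(a,b,\bar{a})$. Then $I(\bar{a},\bar{b})$ and $I(\bar{a},w)$ are the sides of a box $B_F(a,b)$, and $d(w,F) = \# \W(a,b \mid F)$. Moreover, the fibre $I(\bar{a},\bar{b}) \times \{w\}$ lies in $I(a,b)$.
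\end{lemma}

\begin{proof}
We have $\W(\bar{a} \mid w) = \W(a,b \mid \bar{a}) = \W(a,b \mid F)$, which gives the value of $d(w,F)$. These hyperplanes separate $\{a,b\}$ from $\{\bar{a},\bar{b}\}$, whereas those of $\W(\bar{a} \mid \bar{b})$ separate $\{a,\bar{a}\}$ from $\{b,\bar{b}\}$. So the two families are transverse. Let $u$ be a vertex of the fibre. Since $w \in I(a,b)$, a hyperplane separating $u$ from $\{a,b\}$ would separate $u$ from $w$. It would then belong to $\W(\bar{a} \mid \bar{b})$, and so separate $a$ from $b$, which is absurd. Thus $u \in I(a,b)$.
\end{proof}

\paragraph{Special cube complexes.} Let $G$ be the fundamental group of a compact special cube complex with $N$ vertices, and let $X$ be its universal cover. By \cite{HW}, there is a finite graph $\Delta$ such that $G$ is a subgroup of the right-angled Artin group $A(\Delta)$ and $X$ is a $G$-invariant convex subcomplex of the universal cover of the Salvetti complex. So the vertices of $X$ are elements of $A(\Delta)$, its hyperplanes are labelled by vertices of $\Delta$, and transverse hyperplanes have adjacent labels. The group $G$ is torsion-free, and its convex-cocompact subgroups are virtual retracts \cite[Section 6]{HW}.

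For $S \subset V(\Delta)$ and $x \in X$, set
$$X_S(x) = X \cap x \langle S \rangle \quad \text{and} \quad G_S(x) = G \cap x \langle S \rangle x^{-1}.$$
The set $X_S(x)$ spans a convex subcomplex, and every element of $G$ which sends one of its vertices into it belongs to $G_S(x)$. So $X_S(x)/G_S(x)$ is a locally convex subcomplex of $X/G$, and in particular it is compact and special. It follows that $G_S(x)$ is a virtual retract, and that it is non-trivial as soon as $X_S(x)$ has more than $N$ vertices.

A \emph{product region} is a subcomplex $P=X_{S \cup T}(x)$ where every vertex of $S$ is adjacent to every vertex of $T$, and where $G_S(x)$ and $G_T(x)$ are non-trivial. Being convex in a product, $P$ splits as $X_S(x) \times X_T(x)$. The group $G_S(x) \times G_T(x)$ acts cocompactly on $P$, so it has finite index in $G_{S \cup T}(x)$. There are finitely many $G$-orbits of product regions, and finitely many product regions through each vertex. Taking for $S$ and $T$ the labels of the hyperplanes in the two directions, we see that every flat lies in a product region, and that every $N$-thick box with corner $z$ lies in a product region whose factors $X_S(z)$ and $X_T(z)$ contain its two sides.

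\paragraph{Morse subgroups and relative hyperbolicity.} A collection $\{H_1, \ldots, H_k\}$ is \emph{almost malnormal} if $H_i \cap gH_jg^{-1}$ is finite unless $i=j$ and $g \in H_i$. A subgroup $H$ has \emph{finite height} if there is $n$ such that $\bigcap_{i=0}^n g_iHg_i^{-1}$ is finite whenever the cosets $g_0H, \ldots, g_nH$ are distinct. Taking the $g_i$ in a centraliser shows that such a subgroup absorbs centralisers. We will use the following three results.

\begin{thm}[{\cite[Theorem 1.2 and Section 4]{Tran}}]\label{thm:Tran}
A Morse subgroup $H$ of a finitely generated group is undistorted and has finite height. If $R$ is an undistorted subgroup, then $H \cap R$ is Morse in $R$, hence finitely generated.
\end{thm}

\begin{thm}[\cite{DS, Osin}]\label{thm:DS}
Let $G$ be a finitely generated group, hyperbolic relative to $\mathcal{H}$. Then $\mathcal{H}$ is an almost malnormal collection of Morse subgroups, and every subgroup isomorphic to $\Z^2$ is conjugate into one of them. The image of a quasi-isometric embedding $\Z^2 \to G$ lies in a neighbourhood of a coset of a subgroup of $\mathcal{H}$, whose radius depends only on the parameters of the embedding.
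\end{thm}

\begin{thm}[{\cite[Theorems 4.1 and 5.7]{GenCone}}]\label{thm:cone}
Let $X$ be a uniformly locally finite CAT(0) cube complex and $\mathcal{Q}$ a collection of convex subcomplexes. Let $\dot{X}$ be the graph obtained from the one-skeleton by adding, for each $Q \in \mathcal{Q}$, a vertex adjacent to all the vertices of $Q$. If, for some $L$, the isometrically embedded rectangles $[0,p] \times [0,q]$ with $p,q \geq L$ are uniformly bounded in $\dot{X}$, then $\dot{X}$ is hyperbolic. If every edge lies in finitely many members of $\mathcal{Q}$, and if the number of hyperplanes crossing two distinct members is uniformly bounded, then $\dot{X}$ is fine.
\end{thm}

\section{A criterion: attracting boxes}\label{section:criterion}

\noindent
Let $X$ be a CAT(0) cube complex. A connected subgraph $Y$ is \emph{undistorted} if there is an integer $K \geq 1$ such that any $y,y' \in Y$ are joined in $Y$ by a path of length at most $K d(y,y')$. Our central definition is the following.

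\begin{definition}
Let $F$ be a convex subcomplex. A path is a \emph{$(C,n)$-crossing} of $F$ if it has length at most $Cn$ and its endpoints are separated by at least $n$ hyperplanes crossing $F$. A subgraph $Y$ \emph{attracts boxes} if, for every integer $C \geq 1$, there is $D=D(C)$ with the following property: if $B$ is a $D$-thick box and $Y$ contains a $(C,n)$-crossing of a side of $B$ for some $n \geq D$, then $B \subset Y^{+D}$.
\end{definition}

\noindent
The goal of this section is to prove:

\begin{thm}\label{thm:criterion}
Let $X$ be a finite-dimensional CAT(0) cube complex and $Y$ an undistorted subgraph which attracts boxes. Then the convex hull of $Y$ lies in a bounded neighbourhood of $Y$, and it is contracting.
\end{thm}

\begin{proof}
Let $K$ be the constant of undistortion. For $\ell \geq 1$, let $\delta(\ell)$ be the supremum of $d(z,Y)$, where $z \in I(a,b)$ and $a,b$ are the endpoints of a path in $Y$ of length at most $\ell$. The function $\delta$ is non-decreasing and $\delta(1)=0$.

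\begin{claim}\label{claim:sublinear}
$\delta(\ell)/\ell \to 0$ as $\ell \to + \infty$.
\end{claim}

\noindent
Fix $C$ and set $D=D(C)$. Let $\gamma$ be a path in $Y$ from $a$ to $b$ of length at most $2\ell$, let $c$ be a vertex cutting it into two paths of length at most $\ell$, and let $z \in I(a,b)$. Consider the box given by Lemma \ref{lem:triangle}. If one of its sides has length at most $D+2\ell/C$, then $z$ is within this distance of $I(a,c)$ or $I(b,c)$. Otherwise, the box is $D$-thick and $\gamma$ is a $(C,n)$-crossing of a side, where $n \geq D$ is the length of this side; so $d(z,Y) \leq D$. In both cases, we obtain
$$\delta(2\ell) \leq \delta(\ell) + D + 2\ell/C.$$
Hence $\delta(2^k) \leq kD + 2^{k+1}/C$ for every $k$, and $\limsup \delta(\ell)/\ell \leq 4/C$. As $C$ is arbitrary, the claim follows.

\begin{claim}\label{claim:intervals}
There exists $D_1$ such that $I(y,y') \subset Y^{+D_1}$ for all $y,y' \in Y$.
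\end{claim}

\noindent
We begin as in the classical proof of the Morse lemma. Let $x \in I(y,y')$ maximise the distance $r$ to $Y$. By Claim \ref{claim:sublinear}, it suffices to reach a contradiction when $\delta(8Kr) \leq r/2$ and $r > 4D(8K)$.

Fix a geodesic from $y$ to $y'$ through $x$. Let $x_1$ be its vertex at distance $3r$ from $x$ on the side of $y$, or $x_1=y$ if there is none; define $x_2$ similarly on the side of $y'$. Let $y_i$ be a vertex of $Y$ nearest to $x_i$. Then $d(x_i,y_i) \leq r$, so $y_1$ and $y_2$ are joined in $Y$ by a path $\gamma$ of length at most $8Kr$. Therefore $m(x,y_1,y_2)$ is within $r/2$ of $Y$, and at least $r/2$ hyperplanes separate $x$ from $\{y_1,y_2\}$. None of them separates $x$ from both $x_1$ and $x_2$. Up to symmetry, the set
$$\mathcal{A} = \W(x,x_1 \mid y_1,y_2)$$
thus has at least $r/4$ elements. In particular $x_1 \neq y_1$, so $d(x,x_1)=3r$. Among the $3r$ hyperplanes separating $x_1$ from $\{x,x_2\}$, at most $r$ separate $x_1$ from $y_1$ and at most $r$ separate $x_2$ from $y_2$. So the set
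$$\mathcal{B} = \W(x_1,y_1 \mid x,y_2)$$
has at least $r$ elements.

Set $z=m(x,x_1,y_1)$. Since $z \in I(x_1,y_1)$, the vertex $y_1$ is a nearest vertex of $Y$ to $z$. The hyperplanes of $\mathcal{A}$ separate $z$ from $y_1$, hence $d(z,Y) \geq r/4$. On the other hand, $z \in I(y_1,x)$, so Lemma \ref{lem:triangle} gives a box with corner $z$ whose sides are crossed by $\W(z \mid y_1,y_2) \supset \mathcal{A}$ and $\W(z \mid x,y_2) \supset \mathcal{B}$. This box is $D(8K)$-thick, and $\gamma$ is an $(8K,r)$-crossing of its second side. Hence $d(z,Y) \leq D(8K) < r/4$, a contradiction.

\begin{claim}
The convex hull $Z$ of $Y$ lies in $Y^{+D_2}$, where $D_2 = D_1 \dim X$.
\end{claim}

\noindent
Let $x \in Z$, and let $y$ be a nearest vertex of $Y$. Suppose that $d(x,y) > D_2$. At most $\dim X$ hyperplanes are pairwise transverse, so by Dilworth's theorem $\W(y \mid x)$ contains a chain of $D_1+1$ nested hyperplanes. Since $x \in Z$, the smallest of the corresponding halfspaces containing $x$ also contains some $y' \in Y$. The vertex $u=m(x,y,y')$ is separated from $y$ by the whole chain and lies in $I(x,y)$. Thus $d(u,Y)=d(u,y) > D_1$, although $u \in I(y,y')$. This contradicts Claim \ref{claim:intervals}.

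\medskip \noindent
It remains to show that $Z$ is contracting. Let $a,b$ satisfy $d(a,b) \leq d(a,Z)$, let $\bar{a},\bar{b}$ be their projections onto $Z$, and set $n=d(\bar{a},\bar{b})$. Among the hyperplanes separating $a$ from $b$, exactly $n$ cross $Z$. So at most $d(a,b)-n$ hyperplanes of $\W(a \mid Z)$ separate $a$ from $b$, and $\# \W(a,b \mid Z) \geq n$. By Lemma \ref{lem:bridge}, the box $B_Z(a,b)$ is $n$-thick and contains a vertex $w$ with $d(w,Y) \geq d(w,Z) \geq n$. Choose $y,y' \in Y$ within $D_2$ of $\bar{a},\bar{b}$. They are separated by at least $n-2D_2$ hyperplanes of $I(\bar{a},\bar{b})$, and joined in $Y$ by a path of length at most $K(n+2D_2)$. If $n > 6D_2+D(2K)$, this path is a $(2K,n-2D_2)$-crossing of $I(\bar{a},\bar{b})$, whence $n \leq d(w,Y) \leq D(2K)$, which is absurd. So $n \leq 6D_2+D(2K)$.
\end{proof}

\noindent
In order to verify that a subgraph attracts boxes, we will always start from the next observation.

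\begin{lemma}\label{lem:fast}
Let $C,M \geq 1$ be integers, $L=4CM$, and let $\gamma$ be a $(C,n)$-crossing of a convex subcomplex $F$ with $n \geq L$. Cut $\gamma$ into subpaths of length $L$, the last one being possibly shorter. Call such a subpath \emph{fast} if the projections onto $F$ of its endpoints $a,b$ are at distance at least $M$. Then the union of the boxes $B_F(a,b)$ associated to the fast subpaths contains more than $\sqrt{n}$ vertices of $\gamma^{+L}$.
\end{lemma}

\begin{proof}
There are at most $Cn/L+1 \leq 2Cn/L$ subpaths. So at most $2CnM/L = n/2$ hyperplanes crossing $F$ separate the endpoints of a subpath which is not fast. Hence at least $n/2$ hyperplanes crossing $F$ separate the endpoints $a,b$ of some fast subpath. By Lemma \ref{lem:bridge}, each of them is dual to an edge of $B_F(a,b) \cap I(a,b)$, and $I(a,b) \subset \gamma^{+L}$. We have found $n/2$ distinct edges, which together have more than $\sqrt{n}$ endpoints.
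\end{proof}

\section{Morse subgroups of special groups}\label{section:morse}

\noindent
In Sections \ref{section:undistorted} and \ref{section:intersections}, $G$ is a special group and we keep the notation of Section \ref{section:prel}.

\subsection{Undistorted subgroups}\label{section:undistorted}

\noindent
The heart of Theorem \ref{thm:morse} is the following statement.

\begin{prop}\label{prop:special}
An undistorted subgroup $H \leq G$ which absorbs centralisers acts cocompactly on a contracting convex subcomplex of $X$.
\end{prop}

\noindent
We need two preliminary lemmas.

\begin{lemma}\label{lem:product}
Let $H \leq G$ absorb centralisers, and let $A \times B \leq G$ with $A$ and $B$ non-trivial. Then $H \cap (A \times B)$ is trivial or has finite index in $A \times B$.
\end{lemma}

\begin{proof}
Suppose that $ab \in H$ is non-trivial, where $a \in A$ and $b \in B$, and say $a \neq 1$. As $a$ commutes with $ab$, some positive power of $a$ lies in $H$. This power is centralised by $B$, so $H \cap B$ has finite index in $B$. In particular, $H \cap B$ contains a non-trivial element. It is centralised by $A$, so $H \cap A$ has finite index in $A$.
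\end{proof}

\begin{lemma}\label{lem:absorb}
Let $H \leq G$ absorb centralisers and act cocompactly on a non-empty subgraph $Y$. For every $r$, there exists $\rho(r)$ such that every product region with more than $\rho(r)$ vertices in $Y^{+r}$ is contained in $Y^{+\rho(r)}$.
\end{lemma}

\begin{proof}
The set $Y^{+r}$ has finitely many $H$-orbits of vertices, say $t$. Let $P=X_{S \cup T}(x)$ be a product region with more than $t$ vertices in $Y^{+r}$. Two of them lie in the same $H$-orbit, so $H \cap G_{S \cup T}(x)$ is non-trivial. By taking a power and applying Lemma \ref{lem:product}, we see that $H$ contains a finite-index subgroup of $G_S(x) \times G_T(x)$. This subgroup acts cocompactly on $P$, so $d(\cdot,Y)$ is bounded on $P$. The bound is uniform because the product regions meeting $Y^{+r}$ form finitely many $H$-orbits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}.]
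Since $H$ is finitely generated, it acts cocompactly on a connected subgraph $Y$, which is undistorted because $H$ is. By Theorem \ref{thm:criterion}, it suffices to show that $Y$ attracts boxes. Every $N$-thick box lies in a product region whose factors contain its sides, so this follows from the next claim with $k= \# V(\Delta)$.

\begin{claim}
For all integers $k \geq 0$ and $C \geq 1$, there exists an integer $D(k,C)$ with the following property. Let $P=X_S(x) \times X_T(x)$ be a product region with $\# S \leq k$. If $Y$ contains a $(C,n)$-crossing $\gamma$ of $X_S(x)$ with $n \geq D(k,C)$, then $P \subset Y^{+D(k,C)}$.
\end{claim}

\noindent
We argue by induction on $k$, for all $C$ simultaneously. For $k=0$, there is no such product region. For $k \geq 1$, set $M= \max(N,D(k-1,4C))$ and $L=4CM$, and let $D(k,C)$ be an integer larger than $L$, $\rho(M)$ and $\rho(L)^2+\rho(L)$. Cut $\gamma$ as in Lemma \ref{lem:fast}, with $F=X_S(x)$. For a fast subpath with endpoints $a,b$, let $S(a,b) \subset S$ be the set of labels of $\W(\bar{a} \mid \bar{b})$. We distinguish two cases.

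Suppose first that $S'=S(a,b)$ is a proper subset of $S$ for some fast subpath. The subcomplex $X_{S'}(\bar{a})$ contains $I(\bar{a},\bar{b})$, so it has more than $N$ vertices. As $G_T(\bar{a})=G_T(x)$, it follows that $P'=X_{S' \cup T}(\bar{a})$ is a product region, contained in $P$. Our subpath is a $(4C,M)$-crossing of $X_{S'}(\bar{a})$, so $P' \subset Y^{+M}$ by induction. Since $P'$ is infinite, Lemma \ref{lem:absorb} gives $P \subset Y^{+\rho(M)}$.

Suppose now that $S(a,b)=S$ for every fast subpath. Let $S^{\perp}$ be the set of vertices of $\Delta$ adjacent to all the vertices of $S$. Then $T \subset S^{\perp}$, and $Q=X_{S \cup S^{\perp}}(x)$ is a product region containing $P$. For a fast subpath, one side of $B_F(a,b)$ lies in $X_S(x)$ and carries all the labels of $S$. So the labels of the other side belong to $S^{\perp}$, and $B_F(a,b) \subset Q$. By Lemma \ref{lem:fast}, $Q$ has more than $\sqrt{n} \geq \rho(L)$ vertices in $Y^{+L}$. Lemma \ref{lem:absorb} gives $P \subset Q \subset Y^{+\rho(L)}$.
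\end{proof}

\subsection{Finitely generated intersections}\label{section:intersections}

\noindent
We now show that undistortion follows from a finiteness condition.

\begin{prop}\label{prop:howson}
Let $H \leq G$ absorb centralisers. If $H \cap G_S(x)$ is finitely generated for every $S \subset V(\Delta)$ and every $x \in X$, then $H$ is undistorted.
\end{prop}

\noindent
The proof rests on a combination lemma, similar in spirit to the quasiconvexity criteria for graphs of groups in \cite{BigdelyWise}. Given $s \in V(\Delta)$, the hyperplanes labelled by $s$ are pairwise non-transverse. They cut $X$ into \emph{$s$-pieces}, namely the subcomplexes $X_{V(\Delta) \setminus \{s\}}(x)$. The pieces are the vertices of a tree whose edges are the hyperplanes labelled by $s$.

\begin{lemma}\label{lem:combination}
Let $H \leq G$ be finitely generated. Suppose that, for every $s$-piece $V$, the stabiliser $H_V$ of $V$ in $H$ acts cocompactly on a non-empty convex subcomplex of $V$. Then $H$ is undistorted.
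\end{lemma}

\begin{proof}
Let $Y$ be a connected subgraph on which $H$ acts cocompactly. Only finitely many $H$-orbits of pieces $V$ meet $Y$, and $H_V$ acts cocompactly on $Y \cap V$. Enlarging the given subcomplexes, we choose $H$-equivariantly, for each such $V$, a convex subcomplex $Z_V \subset V$ which contains $Y \cap V$ and on which $H_V$ acts cocompactly. The action of $H$ on $Z= \bigcup Z_V$ is cocompact. So there are finitely many $H$-orbits of edges with an endpoint in $Z$, and there exists $D \geq 1$ such that $d(q,Z_{V'}) \leq D$ whenever $q \in Z_V$ is adjacent to a piece $V'$ meeting $Y$.

Let $y,y' \in Y$, and let $V_0, \ldots, V_m$ be the geodesic in the tree from the piece of $y$ to the piece of $y'$. All these pieces meet $Y$, and $m \leq d(y,y')$. Let $N_i$ be the set of vertices of $V_{i-1}$ adjacent to $V_i$. It is one side of the carrier of a hyperplane, so it is convex, and it meets $Y \cap V_{i-1} \subset Z_{V_{i-1}}$. Set $p_0=y$. Given $p_{i-1} \in Z_{V_{i-1}}$, let $q_i$ be its projection onto $N_i$. By convexity $q_i \in Z_{V_{i-1}}$, so we can choose $p_i \in Z_{V_i}$ within $D$ of $q_i$. Every path from $p_{i-1}$ to $y'$ meets $N_i$, so $q_i \in I(p_{i-1},y')$ and
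$$d(p_{i-1},q_i) + d(p_i,y') \leq d(p_{i-1},y') + D.$$
Summing these inequalities gives
$$\sum_{i=1}^m d(p_{i-1},q_i) + d(p_m,y') \leq d(y,y') + mD.$$
The geodesics from $p_{i-1}$ to $q_i$, and from $p_m$ to $y'$, lie in $Z$. So $y$ and $y'$ are joined by a sequence of vertices of $Z$ making at most $(D+2)d(y,y')$ steps, each of size at most $D$. As $H$ acts freely and cocompactly on $Z$, the word length of $h \in H$ is therefore bounded by a linear function of $d(y,hy)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:howson}.]
We show by induction on $\# S$ that, for every $x$, the group $H \cap G_S(x)$ acts cocompactly on a non-empty convex subcomplex of $X_S(x)$. This is clear if $S$ is empty. Otherwise, fix $s \in S$ and work in the special group $G_S(x)$, acting on $X_S(x)$. The $s$-pieces are the subcomplexes $X_{S \setminus \{s\}}(x')$ with $x' \in X_S(x)$, and their stabilisers in $H \cap G_S(x)$ are the groups $H \cap G_{S \setminus \{s\}}(x')$. By induction and Lemma \ref{lem:combination}, $H \cap G_S(x)$ is undistorted in $G_S(x)$. It also absorbs centralisers in $G_S(x)$, so Proposition \ref{prop:special} completes the inductive step. The case $S=V(\Delta)$ gives the proposition.
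\end{proof}

\subsection{The characterisation}

\begin{proof}[Proof of Theorem \ref{thm:morse}.]
Virtual retracts of a finitely generated group are undistorted, and subgroups of finite height absorb centralisers. So (d) implies (c), (b) implies (c), and (a) implies (b) and (e) by Theorem \ref{thm:Tran}.

Let $G_0 \leq G$ be a special subgroup of finite index and $H_0=H \cap G_0$. If $H$ absorbs centralisers in $G$, then $H_0$ does so in $G_0$. Under (e), the intersections of $H_0$ with the virtual retracts of $G_0$ are finitely generated. So $H_0$ is undistorted by Proposition \ref{prop:howson}, and (c) holds. Under (c), Proposition \ref{prop:special} shows that $H_0$ acts cocompactly on a contracting convex subcomplex. Hence $H_0$ is Morse in $G_0$ and is a virtual retract, which gives (a) and (d).
\end{proof}

\noindent
A subgroup is \emph{stable} if it is Morse and hyperbolic (see \cite{Tran} for the equivalence with the original definition).

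\begin{cor}\label{cor:stable}
A subgroup $H$ of a virtually special group $G$ is stable if and only if it is undistorted and $C_G(h)$ is virtually cyclic for every $h \in H$ of infinite order.
\end{cor}

\begin{proof}
A stable subgroup is undistorted and absorbs centralisers, and centralisers of infinite-order elements in a hyperbolic group are virtually cyclic. Conversely, the assumptions imply that $H$ absorbs centralisers, so it is Morse. By Proposition \ref{prop:special}, it is moreover virtually special. As it does not contain $\Z^2$, it is hyperbolic by \cite[Corollary 1.2]{GenRH}.
\end{proof}

\begin{remark}
Theorem \ref{thm:morse} does not extend to all groups acting geometrically on CAT(0) cube complexes. The quaternion lattices in products of two trees studied in \cite{RR} are commutative transitive and contain $\Z^2$. Such a subgroup $\Z^2$ is undistorted and absorbs centralisers. But it is not Morse, since an unbounded Morse subspace of a product of two infinite regular trees is coarsely dense.
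\end{remark}

\section{Relative hyperbolicity}\label{section:RH}

\subsection{Groups acting on CAT(0) cube complexes}

\begin{proof}[Proof of Theorem \ref{thm:cubulated}.]
The conditions are necessary by Theorems \ref{thm:Tran} and \ref{thm:DS}. Conversely, suppose that they hold. Finite subgroups affect neither the assumptions nor the conclusion, so we assume that the subgroups $H_1, \ldots, H_k$ of $\mathcal{H}$ are infinite. For each $i$, fix a connected subgraph $Y_i$ containing $o$ on which $H_i$ acts cocompactly; it is undistorted. Let $\mathcal{Y}$ be the family of the translates $gY_i$, indexed by the cosets $gH_i$. Every ball meets only finitely many of its members. Our first two claims are standard.

\begin{claim}\label{claim:nu}
For every $r$, there is an integer $\nu(r) \geq 1$ such that $Y^{+r} \cap Y'^{+r}$ has at most $\nu(r)$ vertices for all distinct $Y,Y' \in \mathcal{Y}$.
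\end{claim}

\noindent
There are finitely many $G$-orbits of triples $(x,Y,Y')$ with $Y \neq Y'$ and $x \in Y^{+r} \cap Y'^{+r}$. If $(x,Y,Y')$ and $(x',Y,Y')$ are in the same orbit, then $x'$ is the image of $x$ under an element fixing both cosets. By almost malnormality, these elements form a finite group, whose order depends only on the orbit of the triple. The claim follows.

\begin{claim}\label{claim:near}
There are integers $K'$ and $M \geq \nu(K')$ such that every $M$-thick box, and every isometrically embedded rectangle with sides of length at least $M$, lies in $Y^{+K'}$ for some $Y \in \mathcal{Y}$.
\end{claim}

\noindent
Set $t=\nu(K)$. There exists $R \geq t$ such that every isometric embedding $[-R,R]^2 \to X$ sends $[-t,t]^2$ into $Y^{+K}$ for some $Y \in \mathcal{Y}$. Indeed, otherwise cocompactness and a diagonal extraction would produce a flat contained in no $Y^{+K}$. Consider an isometrically embedded rectangle $[0,p] \times [0,q]$ with $p,q \geq 2R$. For each vertex $u$ of $[R,p-R] \times [R,q-R]$, the square $u+[-t,t]^2$ lies in $Y_u^{+K}$ for some $Y_u \in \mathcal{Y}$. The squares around adjacent vertices share more than $t$ vertices, so $Y_u$ does not depend on $u$. Hence the rectangle lies in the $K'$-neighbourhood of a member of $\mathcal{Y}$, where $K'=K+2R$.

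Set $M= \max(2R,\nu(K'))$. An $M$-thick box $I(z,p) \times I(z,q)$ is the union of the rectangles $\alpha \times \beta$, where $\alpha$ is a geodesic from $z$ to $p$ and $\beta$ a geodesic from $z$ to $q$. The rectangles $\alpha \times \beta$ and $\alpha' \times \beta$ both contain $\beta$, which has more than $\nu(K')$ vertices, so they are close to the same member of $\mathcal{Y}$. The same holds for $\alpha \times \beta$ and $\alpha \times \beta'$, and the claim follows.

\begin{claim}
Every $Y \in \mathcal{Y}$ attracts boxes.
\end{claim}

\noindent
Given $C$, set $L=4CM$ and $r= \max(L,K'+M)$, and let $D= \max(r, \nu(r)^2)$. Let $B$ be a $D$-thick box, and let $\gamma \subset Y$ be a $(C,n)$-crossing of a side $F$ of $B$ with $n \geq D$. By Claim \ref{claim:near}, $B \subset Y'^{+K'}$ for some $Y' \in \mathcal{Y}$. It suffices to show that $Y'=Y$.

Cut $\gamma$ as in Lemma \ref{lem:fast}, and consider a fast subpath with endpoints $a,b$. The side $I(\bar{a},\bar{b})$ of $B_F(a,b)$ lies in $B$ and has length at least $M$. If the other side has length less than $M$, then $B_F(a,b) \subset Y'^{+(K'+M)}$. Otherwise, $B_F(a,b) \subset Y''^{+K'}$ for some $Y'' \in \mathcal{Y}$, and $Y''=Y'$ because $I(\bar{a},\bar{b})$ has more than $\nu(K')$ vertices. In both cases, $B_F(a,b) \subset Y'^{+r}$. By Lemma \ref{lem:fast}, $Y^{+r} \cap Y'^{+r}$ has more than $\sqrt{n} \geq \nu(r)$ vertices. So $Y=Y'$, as claimed.

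\medskip \noindent
By Theorem \ref{thm:criterion}, and because $\mathcal{Y}$ has finitely many orbits, there exists $E$ such that the convex hull of each $Y \in \mathcal{Y}$ lies in $Y^{+E}$.

\begin{claim}\label{claim:fine}
If $Y,Y' \in \mathcal{Y}$ are distinct, the number of hyperplanes crossing both their convex hulls $Z,Z'$ is uniformly bounded.
\end{claim}

\noindent
Set $r= \max(K',E+M)$. Suppose that $a,b \in Z'$ have projections onto $Z$ at distance at least $\max(M,\nu(r))$. By Lemma \ref{lem:bridge}, the box $B_Z(a,b)$ has two parallel fibres, one in $Z$ and the other in $I(a,b) \subset Z'$, each with more than $\nu(r)$ vertices. If these fibres are less than $M$ apart, the second one lies in $Y^{+r} \cap Y'^{+r}$, contradicting Claim \ref{claim:nu}. Otherwise, the box lies in $Y''^{+K'}$ for some $Y'' \in \mathcal{Y}$, and Claim \ref{claim:nu} gives $Y=Y''=Y'$, again a contradiction. So the projection of $Z'$ onto $Z$ is uniformly bounded. Every hyperplane crossing both $Z$ and $Z'$ is dual to an edge of this projection, which proves the claim.

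\medskip \noindent
We conclude as in \cite{GenRH}. Let $\mathcal{Q}$ be the collection of the convex hulls of the members of $\mathcal{Y}$. It is locally finite, and distinct cosets give distinct hulls by Claim \ref{claim:nu}. By Claims \ref{claim:near} and \ref{claim:fine} and Theorem \ref{thm:cone}, the graph $\dot{X}$ is hyperbolic and fine. The group $G$ acts on it with finite edge-stabilisers and finitely many orbits of edges, and the infinite vertex-stabilisers are exactly the conjugates of the $H_i$. This is Bowditch's definition \cite{Bowditch} of hyperbolicity relative to $\mathcal{H}$.
\end{proof}

\subsection{Virtually special groups}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
If $G$ is hyperbolic relative to $\mathcal{H}$, then (ii) and (iii) hold and the subgroups of $\mathcal{H}$ are Morse, by Theorem \ref{thm:DS}. So (i), (i$'$) and (i$''$) hold by Theorem \ref{thm:morse}.

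Conversely, assume (ii), (iii), and one of (i), (i$'$), (i$''$). By (ii), the subgroups of $\mathcal{H}$ absorb centralisers, so they are undistorted by Theorem \ref{thm:morse}. Let $G_0 \leq G$ be a special subgroup of finite index, acting on the universal cover $X$ of a compact special cube complex. Let $\mathcal{H}_0$ be the collection of the subgroups $G_0 \cap gHg^{-1}$, where $H \in \mathcal{H}$ and $g$ runs over representatives of $G_0 \backslash G / H$. This finite collection satisfies (i), (ii) and (iii) in $G_0$.

Let $P$ be a product region of $X$, and $A \times B \leq G_0$ the associated product acting cocompactly on $P$. Fix non-trivial elements $a \in A$ and $b \in B$. By (iii), they lie in a conjugate $H'$ of a subgroup of $\mathcal{H}_0$. By (ii), $H'$ contains their centralisers in $G_0$, hence $A \times B$. So $P$ lies in a neighbourhood of $g_0H_0 \cdot o$ for some $g_0 \in G_0$ and $H_0 \in \mathcal{H}_0$, where $o$ is a fixed vertex. The radius is uniform, since there are finitely many orbits of product regions. Every flat lies in a product region, so Theorem \ref{thm:cubulated} shows that $G_0$ is hyperbolic relative to $\mathcal{H}_0$.

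Finally, $g_0(G_0 \cap gHg^{-1}) \mapsto g_0gH$ is a bijection from the cosets of $\mathcal{H}_0$ in $G_0$ to the cosets of $\mathcal{H}$ in $G$, and corresponding cosets are at uniformly bounded Hausdorff distance. Relative hyperbolicity amounts to being asymptotically tree-graded with respect to the peripheral cosets, a property preserved by quasi-isometries and by bounded perturbations of the cosets \cite[Theorems 1.11 and 5.1]{DS}. So $G$ is hyperbolic relative to $\mathcal{H}$.
\end{proof}

\subsection{A note on finite generation}

\noindent
By Proposition \ref{prop:howson}, a finitely generated malnormal subgroup of a special group which is not convex-cocompact would have to be distorted, and to intersect some $G_S(x)$ in an infinitely generated subgroup. We end the article by ruling this out under the assumption of Theorem \ref{thm:fg}.

\begin{proof}[Proof of Theorem \ref{thm:fg}.]
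Let $H$ be finitely generated and absorb centralisers. If $E$ is a finitely generated subgroup of a hyperplane stabiliser, then by our assumption and Lemma \ref{lem:product}, $H \cap E$ is trivial, cyclic, or of finite index in $E$. In all cases it is finitely generated.

We show by descending induction on $S$ that $H \cap G_S(x)$ is finitely generated for every $x$. This holds for $S=V(\Delta)$. Suppose that it holds for $S$, and let $s \in S$. The group $H \cap G_S(x)$ acts on the tree of $s$-pieces of $X_S(x)$. The stabiliser in $G_S(x)$ of a hyperplane of $X_S(x)$ is finitely generated and lies in a hyperplane stabiliser of $G$. So the edge-stabilisers of our action are finitely generated, by the previous paragraph. When a finitely generated group acts on a tree without inversions and with finitely generated edge-stabilisers, its vertex-stabilisers are finitely generated. Hence $H \cap G_{S \setminus \{s\}}(x)$ is finitely generated.

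Proposition \ref{prop:howson} now shows that $H$ is undistorted, and we conclude by Theorems \ref{thm:morse} and \ref{thm:main}.
\end{proof}

\end{document}
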